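# Second-order Type Isomorphisms in Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lataillade characterized the type isomorphisms of the second-order λμ-calculus. We extend his theorem to a calculus that also contains second-order linear logic. A finite equational system is sound and complete for the formulas we call tame. These include all formulas without additive units, all formulas without exponentials, and the translations of all second-order λμ types. Some restriction is unavoidable: ${!0}\otimes\top$ is isomorphic to $0$, which refutes the conjectured description of the isomorphisms of full linear logic, and isomorphism is undecidable already for propositional formulas.

**Keywords:** Type isomorphisms, Linear logic, Second-order λμ-calculus, Undecidability

## 1. Introduction

**Type isomorphisms.** Two types are isomorphic when there are terms between them whose composites are the identities. For a given calculus, one looks for equations on types that generate this relation. Di Cosmo found them for system F with products [7], and Laurent for the λμ-calculus and polarized linear logic [16]. De Lataillade [14] combined polymorphism with control. His main theorem axiomatizes the isomorphisms of $\lambda\mu2$, the call-by-name second-order λμ-calculus with products and disjunction. Other work covers Curry-style polymorphism [15] and higher-order references [5].

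**Linear logic.** Without polarization the problem is harder, because proofs that differ by the order of independent rules are identified. Balat and Di Cosmo solved it for the multiplicative fragment [2], and Di Guardia and Laurent for the multiplicative-additive fragment [8]. The latter record the conjecture that the propositional equations of Figure 1 generate all isomorphisms of full linear logic. We know of no earlier completeness theorem for unpolarized linear logic with exponentials or with quantifiers.

$$
\begin{array}{lll}
A\otimes B\simeq B\otimes A & A\otimes(B\otimes C)\simeq(A\otimes B)\otimes C & A\otimes1\simeq A\\
A\oplus B\simeq B\oplus A & A\oplus(B\oplus C)\simeq(A\oplus B)\oplus C & A\oplus0\simeq A\\
A\otimes0\simeq0 & A\otimes(B\oplus C)\simeq(A\otimes B)\oplus(A\otimes C) & \\
{!\top}\simeq1 & !(A\,\&\,B)\simeq{!A}\otimes{!B} & \\[4pt]
\exists\xi.0\simeq0 & \exists\xi.(A\oplus B)\simeq(\exists\xi.A)\oplus(\exists\xi.B) & \exists\xi.\exists\xi'.A\simeq\exists\xi'.\exists\xi.A\\
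\exists X.A\simeq\exists X.A[X^\perp/X] & A\otimes\exists\xi.B\simeq\exists\xi.(A\otimes B) & (\xi\text{ not free in }A)
\end{array}
$$

*Figure 1. The system $\simeq_\varepsilon$ is the congruence generated by these equations and their duals. The letter $\xi$ stands for any type variable and $X$ for a linear one (Section 2.1).*

**Results.** We work in a calculus that contains both $\lambda\mu2$ and second-order linear logic, LL2. Each formula $A$ has a normal form $N(A)$, unique up to a simple relation $\sim$. Roughly, $A$ is *tame* if no $\top$ in $N(A)$ lies in the scope of a reusable hypothesis. Theorem 1 states that, for tame formulas,
$$A\cong B\iff N(A)\sim N(B)\iff A\simeq_\varepsilon B .$$
The theorems of [14] and [8] are special cases. So is the conjecture for all formulas without additive units, even with quantifiers. The equation $\exists X.A\simeq\exists X.A[X^\perp/X]$ has no counterpart in $\lambda\mu2$ and cannot be omitted.

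Theorem 2 states that the unrestricted conjecture is false and that isomorphism in linear logic is undecidable. Together, the two theorems determine the fragments on which Figure 1 is complete (Corollary 3).

**The model.** As in [2, 8], the main task is to show that the identity proof is rigid. Those papers do so by following rule commutations. We instead run terms on an abstract machine and test whether they behave like the identity. The tests resemble the copycat plays of [14, 16] and the normal form bisimulations of [13]. We show that equal terms pass the same tests, so no confluence theorem is needed. Isomorphisms are then analysed layer by layer, in the manner of Laurent's zig-zag argument.

## 2. The calculus

We use a linear version of system L [6, 18, 20], with dual contexts [3] and synthetic connectives in the style of focusing [1]. It has a non-linear layer of data types, as in [4]. That layer serves only to include $\lambda\mu2$.

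### 2.1. Types

There are *linear* type variables $X,Y$ and *classical* type variables $Z$, and $\xi$ ranges over both. *Clauses*, *formulas* and *data types* are given by
$$
\begin{aligned}
M&::=\exists\vec\xi.(A_1,\dots,A_m\,;\,B_1,\dots,B_n)\\
A&::=X\mid X^\perp\mid[M_1,\dots,M_k]\mid[M_1,\dots,M_k]^\perp\\
D&::=Z\mid[M_1,\dots,M_k]_d
\end{aligned}
$$
with $m,n,k\ge0$. The *linear arguments* $A_j$ are formulas. The *shared arguments* $B_j$ are formulas or data types. The clauses of a data type have no linear arguments. Linear variables range over formulas, and classical variables over data types.

A *type* is a formula, a data type $D$, or a dual $D^\perp$. Data types, variables $X$ and *sums* $[\vec M]$ are *positive*. Their duals are *negative*, and $A^{\perp\perp}=A$. The formulas $X$ and $X^\perp$ are *literals*.

The usual connectives are special cases:
$$1=[(;)],\quad 0=[\,],\quad A\otimes B=[(A,B;)],\quad A\oplus B=[(A;),(B;)],\quad !B=[(;B)],\quad \exists\xi.A=[\exists\xi.(A;)].$$
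Their duals are $\bot,\top,⅋,\&,?,\forall$. The formulas of LL2 are those built from these connectives without classical variables or data types.

Any formula can be *unfolded* into the usual connectives. A sum is read as $\bigoplus_i\exists\vec\xi_i.(\bigotimes_jA_{ij}\otimes\bigotimes_j{!B_{ij}})$, and $![\vec M]_d$ is read as $[\vec M]$. The relation $\simeq_\varepsilon$ compares formulas after unfolding, with $!Z$ treated as atomic.

### 2.2. Terms

There are *terms* $\Theta;\Gamma\vdash t:A$ and *commands* $\Theta;\Gamma\vdash c$, in Church style. The *shared* variables in $\Theta$ have formulas or data types as types. The *linear* variables in $\Gamma$ have any types except data types. We write $\mathrm{lv}(t)$ for the set of variables of $\Gamma$. The rules are as follows, with $\Theta$ common to all premises.

- **Variables.** $\Theta;x:A\vdash x:A$, and $\Theta;\emptyset\vdash u:B$ if $u:B$ is in $\Theta$.
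- **Commands.** If $t:A$ and $s:A^\perp$ have disjoint linear contexts, then $\langle t|s\rangle=\langle s|t\rangle$ is a command in their union.
- **Abstraction.** From a command $c$ we form $\mu x.c:A^\perp$. Here either $x:A$ is linear and $A$ is a formula, or $x:A$ is shared and $A$ is a data type.
- **Constructors.** Let $P$ be $[\vec M]$ or $[\vec M]_d$, with $M_i=\exists\vec\xi.(\vec A;\vec B)$. Then $\kappa_i(\vec C;\vec t;\vec s):P$ if $t_j:A_j[\vec C/\vec\xi]$ and $s_j:B_j[\vec C/\vec\xi]$. The $t_j$ partition the linear context, and the $s_j$ have no linear variables. The types $\vec C$ are the *witnesses*.
- **Cases.** A *pattern* is a constructor term $p_i=\kappa_i(\vec\xi;\vec x;\vec u)$ made of fresh variables, with $\vec x$ linear and $\vec u$ shared. If each $c_i$ is typed in $\Theta;\Gamma$ extended by $p_i$, then $\Theta;\Gamma\vdash\mu\{p_1.c_1,\dots,p_k.c_k\}:P^\perp$.

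A case records its set of linear variables, and substituting $t$ for one of them replaces it by $\mathrm{lv}(t)$. This matters when $k=0$, where it says which variables the $\top$-rule absorbs. A term of data type is always a variable or a constructor term.

If $w$ has the same constructor as the pattern $p$, we write $[w/p]$ for the substitution that sends $p$ to $w$. The equality $\equiv$ is the typed congruence generated by the following equations, with bound variables fresh for $t$:
$$
\begin{array}{ll@{\qquad}ll}
(\mu)&\langle t|\mu x.c\rangle\equiv c[t/x] & (\eta_1)&\mu x.\langle x|t\rangle\equiv t\\
(\beta)&\langle w|\mu\{p_j.c_j\}_j\rangle\equiv c_i[w/p_i] & (\eta_2)&\mu\{p_j.\langle p_j|t\rangle\}_j\equiv t .
\end{array}
$$
Equations are always taken in a context. They are stable under substitution and under enlarging $\Theta$, but not necessarily under deleting an unused variable from $\Theta$.

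Let $x$ be linear in $d$. Applying $(\eta_2)$ to $\mu x'.d[\mu y.\langle x'|\mu\{p_j.c_j\}\rangle/x]$ gives
$$d\big[\mu y.\langle s|\mu\{p_j.c_j\}\rangle/x\big]\equiv\big\langle s\,\big|\,\mu\{p_j.\,d[\mu y.c_j/x]\}\big\rangle.\tag{1}$$

**Remark.** This is the standard term assignment for the sequent calculus. A proof of $\vdash A_1,\dots,A_n$ denotes a command with linear variables $x_i:A_i^\perp$. The exponential rules open variables of type $!B$ with the pattern $!u$ and then use $u$. Key cut reductions follow from $(\mu)$ and $(\beta)$, axiom expansions from the $\eta$ laws, and commutations from $(\mu)$ and (1). By $(\eta_2)$, all variables of type $!B$ can be opened first. Contraction and weakening then become renaming and non-use of shared variables, so the comonoid laws and their compatibility with promotion hold too. Thus proofs that are equal in the usual sense denote $\equiv$-equal commands.

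**Definition 1 (type isomorphism).** For formulas $A,B$, we write $A\cong_\Theta B$ if there are terms $\Theta;x:A\vdash f:B$ and $\Theta;y:B\vdash g:A$ with $g[f/y]\equiv x$ and $f[g/x]\equiv y$. We omit $\Theta$ when it is empty.

Transposing $f$ and $g$ shows that $A\cong_\Theta B$ implies $A^\perp\cong_\Theta B^\perp$.

**Lemma 1.** *If $A\simeq_\varepsilon B$, then $A\cong B$.*

*Proof.* The connectives act functorially, so $\cong$ is a congruence.

Consider an unfolding step, or an equation of Figure 1 without exponentials. The nested patterns of its two sides correspond bijectively. Matching a pattern and returning its partner defines maps in both directions, and these are inverse by $(\beta)$, $(\eta_2)$ and (1). For $\exists X.A\simeq\exists X.A[X^\perp/X]$, both maps send $(X,x)$ to $(X^\perp,x)$.

For $!(A\,\&\,B)$, send $!u$ to $(!\pi_1u,!\pi_2u)$ and send $(!u,!v)$ to $!\langle u,v\rangle$, using the projections and pairing of $\&$. The equation for $!\top$ is the nullary case. □

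### 2.3. Normal forms

**Definition 2 (normal sum).** A sum is *improper* if it is $[(F;)]$, that is, a single clause with no quantifier, one linear argument and no shared argument. Otherwise it is *proper*. A sum is *normal* if its clauses are normal. A clause is normal if:

- each linear argument is a literal, or is $S^\perp$ with $S$ a proper normal sum;
- each shared argument is a classical variable, or is $[L]^\perp$ with $L$ a normal clause.

We write $S\sim S'$ if the normal sums $S,S'$ differ, at any depth, only by:

- permuting clauses, quantifiers or arguments;
- renaming bound variables;
- replacing a bound linear variable $X$ by $X^\perp$ throughout its clause.

Normal sums carry an involution $S\mapsto\overline S$. It exchanges a proper $S$ with $[(S^\perp;)]$, and it exchanges $[(X;)]$ with $[(X^\perp;)]$. Define $N$ on unfolded formulas as follows:

- $N(X)=[(X;)]$, $N(!Z)=[(;Z)]$, $N(1)=1$, $N(0)=0$ and $N(A^\perp)=\overline{N(A)}$.
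- $N(A\oplus B)$ concatenates the clauses of $N(A)$ and $N(B)$.
- $N(A\otimes B)$ has one clause for each pair of clauses, obtained by merging their quantifiers (renamed apart) and their arguments.
- $N(\exists\xi.A)$ adds the quantifier $\xi$ to each clause of $N(A)$.
- $N(!A)=[(;[M_1]^\perp,\dots,[M_k]^\perp)]$, where $\overline{N(A)}=[M_1,\dots,M_k]$.

**Lemma 2.** *We have $A\simeq_\varepsilon N(A)$. Moreover, $A\simeq_\varepsilon B$ if and only if $N(A)\sim N(B)$.*

*Proof.* Each case in the definition of $N$ is an application of Figure 1, and so is each generator of $\sim$. Conversely, the operations defining $N$ respect $\sim$. Modulo $\sim$, concatenation and merging form a commutative semiring. Adding a quantifier is linear over the sums not containing its variable, and $!$ turns the concatenation of the duals into merging. The two remaining quantifier equations are built into $\sim$. Hence every equation of Figure 1 preserves $N$ up to $\sim$. □

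The same proof works if the replacement of $X$ by $X^\perp$ is removed from both Figure 1 and $\sim$. So $\exists X.X\simeq\exists X.X^\perp$ does not follow from the other equations.

**Definition 3 (tameness).** A normal clause is *$\top$-free* if the empty sum does not occur in it. It is *tame* if every clause occurring in it, itself included, that has a shared argument $[L]^\perp$ is $\top$-free. A formula $A$ is tame if all clauses of $N(A)$ are tame.

**Example 1.** If an LL2 formula contains neither $0$ nor $\top$, induction shows that its normal form is a nonempty sum of $\top$-free clauses. If it contains no exponential, its normal form has no shared argument. In both cases it is tame. The formula $({!X}\,⅋\,Y)\otimes\top$ is also tame, whereas ${!0}\otimes\top$ is not.

## 3. The test model

### 3.1. Execution

We set aside some type and term variables, called *constants*. For typing and for $\equiv$ they are ordinary variables. A term or command is *closed* if all its free variables are constants. Term constants have types whose free variables are constants, and these types are restricted:

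- a linear constant has type $X$, $X^\perp$, $Z^\perp$ or $[\vec M]^\perp$;
- a shared constant has type $Z$ or $[\vec M]^\perp$.

A *value* is a constructor term or a positive constant.

The machine acts at the root of a command whose free type variables are constants. With the positive term on the left, and $w$ a value, its rules are
$$\langle\mu x.c|s\rangle\to c[s/x],\qquad\langle w|\mu x.c\rangle\to c[w/x],\qquad\langle w|\mu\{p_j.c_j\}\rangle\to c_i[w/p_i].$$
It is deterministic, preserves the typing context, and is contained in $\equiv$. It commutes with substitution for non-constant term variables.

**Lemma 3.** *The machine terminates.*

The proof is a standard reducibility argument and is given in the appendix.

A command *stops on* the constant $h$ if it reduces to $\langle w|h\rangle$ with $w$ a value. It stops on the non-constant variable $x$ if it reduces to an irreducible command with $x$ as one of its sides. By Lemma 3, every command stops on a constant or on one of its non-constant free variables.

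### 3.2. Tests

A *generic value* of a normal clause is its pattern, made of fresh constants. The term constants in it are its *leaves*. The generic values of a normal sum are those of its clauses, and a generic value of type $X$ is a fresh constant.

The *probes* of a negative leaf are the generic values of the dual type. The probe of a positive leaf is a fresh linear constant of the dual type. Only leaves of type $\top$ have no probe.

**Definition 4 (test).** A *test* is a command $\langle q|b\rangle$ in a context $\Theta;\Gamma$ of constants, where $b$ is a constant not occurring in $q$ and one of the following holds:

- $q$ is a positive constant;
- $q$ is a generic value of a tame clause, and this clause is $\top$-free if $\Theta$ contains a negative constant.

Let $a$ be a leaf of $q$ and $r$ a probe of $a$. Then $\langle a|r\rangle$, with the shared leaves of $r$ added to $\Theta$, is a test on a smaller type. Indeed, if $\Theta$ contains a negative constant, all nested clauses are $\top$-free. If $r$ introduces a negative shared constant, its clause is $\top$-free by tameness.

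**Definition 5 (passing).** A command $c$ in the context of the test $\langle q|b\rangle$ *passes* it if $c\to^*\langle w|b\rangle$ and one of the following holds:

- $q$ is a constant and $w=q$;
- $w$ has the same constructor and witnesses as $q$, and each argument of $w$ realizes the corresponding leaf of $q$.

A term $t$ *realizes* the leaf $a$ if $\mathrm{lv}(t)=\mathrm{lv}(a)$ and, for every probe $r$ of $a$, the command $\langle t|r\rangle$ passes $\langle a|r\rangle$.

By induction, every test passes itself. By determinism, passing is invariant under machine steps in both directions.

The next lemma says that the identity cannot be produced by two independent computations that could both act first. It is the only place where tameness is really used.

**Lemma 4 (independence).** *Let $d$ and $e$ be commands whose only non-constant free variables are the linear variables $x:A$ and $z:A^\perp$, respectively. If both stop on constants, then $d[\mu z.e/x]$ passes no test in whose shared context $d$ and $e$ are typed.*

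*Proof.* Put $t_0=\mu z.e$ and let $e\to^*\langle v|h\rangle$. By linearity, $v$ is a constructor term and $z$ belongs to exactly one of its linear arguments.

We argue by induction on the test, for all $d$. Suppose that $d[t_0/x]$ passes $\langle q|b\rangle$. Since $d$ stops on a constant, $d\to^*\langle w|b\rangle$, and $x$ belongs to exactly one linear argument $t$ of $w$. Let $a$ be the corresponding leaf of $q$. Then $t[t_0/x]$ realizes $a$.

Let $r$ be any probe of $a$. The command $\langle t|r\rangle[t_0/x]$ passes $\langle a|r\rangle$. By the induction hypothesis, $\langle t|r\rangle$ cannot stop on a constant, so it stops on $x$. Therefore, for some $s$ depending on $r$,
$$\langle t|r\rangle[t_0/x]\to^*e[s/z]\to^*\langle v[s/z]\,|\,h\rangle.\tag{2}$$

*Suppose that $h$ is shared.* Then the clause of $q$ is $\top$-free, so $a$ has a probe $r$. The test $\langle a|r\rangle$ requires stopping on a linear constant, either $a$ or $r$. This contradicts (2).

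*Suppose that $h$ is linear.* Then $h\in\mathrm{lv}(t[t_0/x])=\{a\}$. Since $v$ is a constructor term, $a=h$ has type $S^\perp$ with $S$ nonempty, and $S$ is proper by normality.

By (2), for every generic value $r$ of $S$, the term $v[s/z]$ has the constructor and witnesses of $r$, and its arguments realize the leaves of $r$. But $v$ is fixed and contains none of the fresh constants of $r$. Hence $S$ has a single clause, without quantifiers.

An argument of $v$ that does not contain $z$ is unchanged by $[s/z]$. It cannot realize a fresh linear leaf, because of the condition on $\mathrm{lv}$. It cannot realize a fresh shared leaf either, because such a leaf has a probe and must appear in the result of the corresponding test. So $v$ has just one argument, which is linear. Thus $S$ is improper, a contradiction. □

### 3.3. Invariance

We define a preorder $\preceq$ between commands, and between terms of the same type, typed in the same context.

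- For closed commands, $c\preceq c'$ if $c'$ passes every test that $c$ passes, also after enlarging the shared context.
- For closed terms, $t\preceq t'$ if $\langle t|s\rangle\preceq\langle t'|s\rangle$ for every closed $s$ in any larger context. When $t$ is negative, $s$ is required to be a value.
- For open terms and commands, $\preceq$ must hold under every substitution of closed types and terms for the non-constant variables.

This preorder is stable under substitution for non-constant variables.

**Lemma 5 (context lemma).** *Let $c'$ be obtained from the closed command $c$ by replacing subterms or subcommands by $\preceq$-larger ones. Then $c\preceq c'$.*

*Proof.* We use Howe's method [11]. Define $t\Rightarrow t'$ inductively, for terms and commands, as follows: there is $t_1\preceq t'$ with the same outermost form as $t$, such that the immediate subterms or subcommands of $t$ are $\Rightarrow$-related to those of $t_1$. The outermost form includes variable names, witnesses and linear contexts.

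The relation $\Rightarrow$ is reflexive, contains $\preceq$, and is compatible with the term formers. Since $\preceq$ is transitive and stable under substitution, induction shows that $\Rightarrow$ is stable under substituting types and $\Rightarrow$-related terms.

Suppose that $c\Rightarrow c'$ and that $c$ passes $T$. We show that $c'$ passes $T$, by induction on $T$ and then on the length of the run of $c$. Write $c=\langle t|s\rangle$ with $t$ positive. By definition,
$$t\Rightarrow t_1\preceq t',\qquad s\Rightarrow s_1\preceq s',\qquad\langle t'|s'\rangle\preceq c',$$
where $t_1,s_1$ have the outermost forms of $t,s$ and related components. Also $s\Rightarrow s'$. It suffices to show that $\langle t_1|s'\rangle$ passes $T$.

If $t=\mu x.d$, then $t_1=\mu x.d_1$ and $d[s/x]\Rightarrow d_1[s'/x]$. The induction hypothesis applies.

Otherwise $t$ and $t_1$ are values, so it suffices to treat $\langle t_1|s_1\rangle$. If $s$ is an abstraction or a case, both commands take one step to $\Rightarrow$-related commands, and the induction hypothesis applies. If $s$ is a constant, then $s_1=s$. Either $t_1=t$ is a constant, or $t$ and $t_1$ have the same constructor and witnesses and related arguments. In the latter case, the induction hypothesis for smaller tests shows that the arguments of $t_1$ realize the required leaves. □

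**Proposition 1.** *If $c\equiv c'$ in the context of a test, and $c$ passes this test, then so does $c'$.*

*Proof.* Write $\approx$ for $\preceq$ in both directions. By Lemma 5, it suffices to show that the two sides of each closed instance of an equation are related by $\approx$.

An instance of $(\beta)$ is a machine step. For $(\eta_1)$ and $(\eta_2)$, placing the two sides against an allowed $s$ gives commands that differ by one step. An instance of $(\mu)$ is a machine step unless $t$ is a positive abstraction $\mu z.e$. In that case we must compare
$$\langle\mu z.e|\mu x.d\rangle\to e[\mu x.d/z]\qquad\text{with}\qquad d[\mu z.e/x],$$
where $x$ and $z$ are linear. There are three cases.

*Case 1: $e\to^*\langle w|z\rangle$.* By linearity, $z$ does not occur in $w$. Then $\mu z.e\approx w$, and $e[\mu x.d/z]\to^*d[w/x]$. Lemma 5 gives $d[w/x]\approx d[\mu z.e/x]$.

*Case 2: $d\to^*\langle x|s\rangle$.* Now $x$ does not occur in $s$. Then $\mu x.d\approx s$, and $d[\mu z.e/x]\to^*e[s/z]$. Lemma 5 gives $e[s/z]\approx e[\mu x.d/z]$.

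*Case 3: both $d$ and $e$ stop on constants.* By Lemma 4, applied in both orders, neither command passes any test. □

For values, write $w\doteq w'$ if they are the same constant, or if they have the same constructor and witnesses and their arguments are pairwise $\equiv$-equal.

**Proposition 2 (rigidity).** *Let $\langle q|b\rangle$ be a test, $w$ a value and $h$ a constant. If $\langle w|h\rangle\equiv\langle q|b\rangle$ in the context of the test, then $h=b$ and $w\doteq q$.*

*Proof.* By Proposition 1, the irreducible command $\langle w|h\rangle$ passes the test. It remains to show that a term $t$ realizing a leaf $a$ satisfies $t\equiv a$. We prove this by induction on the type, together with the resulting fact that a command passing a test is $\equiv$-equal to it.

By induction, $\langle t|r\rangle\equiv\langle a|r\rangle$ for every probe $r$. If $a$ has a literal type, apply $(\eta_1)$. If it has type $S^\perp$, apply $(\eta_2)$, using $\mathrm{lv}(t)=\mathrm{lv}(a)$ when $S$ is empty. If it has type $Z$, then $t$ is a constant, and passing forces $t=a$. □

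## 4. Characterization of isomorphisms

### 4.1. Isomorphisms of clauses

Throughout this subsection, $\Theta$ is a context of shared constants, and free type variables are constants. We say that $\Theta$ *suits* a normal clause if the clause is tame and, when $\Theta$ contains a negative constant, $\top$-free. Its generic values then give tests over $\Theta$. A context suits a normal sum if it suits all its clauses.

**Definition 6 (clause isomorphism).** Let $M,M'$ be normal clauses with generic values $q,q'$. They are *$\Theta$-isomorphic* if there are constructor terms $w$ for $M'$ and $w'$ for $M$ such that
$$w'[w/q']\doteq q\qquad\text{and}\qquad w[w'/q]\doteq q'.$$
Here $w$ and the first equation are typed over $\Theta$ and the constants of $q$. The term $w'$ and the second equation are typed over $\Theta$ and the constants of $q'$.

**Lemma 6.** *Let $S\cong_\Theta S'$ be normal sums suited by $\Theta$. There is a bijection between their clauses under which corresponding clauses are $\Theta$-isomorphic.*

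*Proof.* Let $f,g$ be inverse maps. Take a generic value $q$ of a clause $M$ of $S$, and fresh linear constants $b:S'^\perp$ and $b_0:S^\perp$. Let $\langle f[q/x]\,|\,b\rangle\to^*\langle w|h\rangle$.

Suppose $h\ne b$. Substituting $s=\mu y.\langle g|b_0\rangle$ for $b$ gives $\langle q|b_0\rangle\equiv\langle w[s/b]\,|\,h\rangle$. As $h\neq b_0$, this contradicts rigidity.

So $h=b$, and $(\eta_1)$ gives $f[q/x]\equiv w$. This is a constructor term for some clause $M'$ of $S'$. Likewise, for a generic value $q'$ of $M'$, we have $g[q'/y]\equiv w'$ for a constructor term $w'$. Then
$$q\equiv g[w/y]\equiv w'[w/q'].$$
By rigidity, $w'$ belongs to the clause $M$ and $w'[w/q']\doteq q$. The symmetric argument gives the other equation and shows that $M\mapsto M'$ is a bijection. □

**Lemma 7.** *Let $M,M'$ be $\Theta$-isomorphic clauses suited by $\Theta$. Let $\Theta'$ be $\Theta$ extended by the shared leaves of the generic value of $M$. After replacing $M'$ by a $\sim$-equivalent clause, we have*
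$$M=\exists\vec\xi.(F_1,\dots,F_m;G_1,\dots,G_n),\qquad M'=\exists\vec\xi.(F'_1,\dots,F'_m;G'_1,\dots,G'_n),$$
*where $F_j\cong_{\Theta'}F'_j$ for all $j$. Moreover, each pair $G_j,G'_j$ is either the same classical variable twice, or $[L]^\perp,[L']^\perp$ with $L,L'$ being $\Theta'$-isomorphic.*

*Proof.* Put $\sigma=[w/q']$ and $\tau=[w'/q]$, written on the right. Then $\tau\sigma$ is the identity on the constants of $q$, syntactically for types and up to $\equiv$ for terms. The same holds for $\sigma\tau$ on the constants of $q'$.

**Quantifiers.** For a type constant $\xi$ of $q$, we have $\xi\tau\sigma=\xi$. Substitution cannot remove a sum, and $\xi$ is fresh. So $\xi\tau$ is a type constant of $q'$ of the same sort, or its dual in the linear case. By symmetry, this gives a bijection between the quantifiers, with signs. After renaming and dualizing bound variables of $M'$, we may assume that $q,q'$ have the same type constants and that $\sigma,\tau$ fix them.

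**Shared arguments.** Let $u:Z$ be a leaf of $q$. Then $u\tau$ is a constant $u'$ of type $Z$, and $u'\sigma$ is a constant $\equiv$-equal to $u$. Rigidity gives $u'\sigma=u$, so $u'$ is a leaf of $q'$. By symmetry, the leaves of type $Z$ correspond bijectively.

Now let $u:[L]^\perp$ be a shared leaf of $q$, and let $p$ be a generic value of $L$. The clause $M$ is $\top$-free by tameness, so $\langle p|u\rangle$ is a test. Let $\langle p|u\tau\rangle\to^*\langle v|h\rangle$. Applying $\sigma$ gives
$$\langle p|u\rangle\equiv\langle v\sigma|h\sigma\rangle.$$
If $h$ were not a leaf of $q'$, rigidity would give $h=u$. This is impossible, since $u$ does not occur in $\langle p|u\tau\rangle$. As $u\tau$ has no linear variables, $h$ is therefore a shared leaf $u':[L']^\perp$ of $q'$.

Symmetrically, for a generic value $p'$ of $L'$, we have $\langle p'|u'\sigma\rangle\to^*\langle v'|u''\rangle$ with $u''$ a shared leaf of $q$. Hence
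$$\langle p|u\rangle\equiv\langle v\sigma|u'\sigma\rangle\equiv\langle v'[v\sigma/p']\,|\,u''\rangle.$$
By rigidity, $u''=u$ and $v'[v\sigma/p']\doteq p$. By symmetry, $u\mapsto u'$ is a bijection and $v[v'\tau/p]\doteq p'$.

Apply $\sigma$ to this last equation. Since $v'\tau\sigma\doteq v'$, we obtain $(v\sigma)[v'/p]\doteq p'$ over $\Theta'$. Thus $v\sigma$ and $v'$ show that $L,L'$ are $\Theta'$-isomorphic.

**Linear arguments.** For each linear leaf $a$ of $q$, we have $\mathrm{lv}(a\tau\sigma)=\{a\}$, so $\mathrm{lv}(a\tau)$ is nonempty. These sets partition the linear leaves of $q'$, and the symmetric statement holds for $\sigma$. Hence $q$ and $q'$ have equally many linear leaves, and all these sets are singletons. If $\mathrm{lv}(a\tau)=\{a'\}$, then $\mathrm{lv}(a'\sigma)=\{a\}$.

Let $\sigma_0$ be the restriction of $\sigma$ to shared leaves. Put $f=a'\sigma$ and $g=a\tau\sigma_0$, both typed over $\Theta'$. Then $g[f/a']=a\tau\sigma\equiv a$. For every shared leaf $u$ of $q$ we have $u\tau\sigma_0\equiv u$. So applying $\sigma_0$ to $a'\sigma\tau\equiv a'$ gives $f[g/a]\equiv a'$. The types of $a$ and $a'$ are therefore isomorphic over $\Theta'$. □

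**Lemma 8.** *If $F,F'$ are literals and $F\cong_\Theta F'$, then $F=F'$.*

*Proof.* By duality, assume $F=X$. Let $f,g$ be inverse maps, and take fresh linear constants $a:X$, $z:F'^\perp$ and $b:X^\perp$. Let $\langle f[a/x]\,|\,z\rangle\to^*\langle w|h\rangle$.

If $h$ is shared, then $w$ is a constructor term. Substituting $\mu y.\langle g|b\rangle$ for $z$ then contradicts the rigidity of $\langle a|b\rangle$. So $h$ is linear and negative, which forces $h=z$. Then $w$ is a linear constant of type $F'$, and $a$ is the only one available. Hence $F'=X$. □

**Proposition 3.** *If $M,M'$ are $\Theta$-isomorphic clauses suited by $\Theta$, then $[M]\sim[M']$.*

*Proof.* We use induction on the size of $M$, for all $\Theta$, and apply Lemma 7.

If $\Theta'$ contains a negative constant, then either $\Theta$ contains one or both clauses have a negative shared argument. In either case both clauses are $\top$-free. So $\Theta'$ suits all the clauses nested in $M$ and $M'$. The induction hypothesis now handles the shared arguments.

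Consider a pair of linear arguments $F\cong_{\Theta'}F'$.

- If both are literals, apply Lemma 8.
- If $F=S^\perp$ and $F'=S'^\perp$, then $S\cong_{\Theta'}S'$. Lemma 6 and the induction hypothesis give $S\sim S'$.
- If one is a literal $\ell$ and the other is $S^\perp$, then $[(\ell^\perp;)]\cong_{\Theta'}S$. Lemmas 6 and 7 show that $S$ is improper, contrary to normality. □

### 4.2. Isomorphisms of types

**Theorem 1.** *Two tame formulas $A,B$ are isomorphic if and only if $A\simeq_\varepsilon B$.*

*Proof.* Soundness is Lemma 1. Conversely, suppose $A\cong B$. Lemmas 1 and 2 give $N(A)\cong N(B)$, and the empty context suits both sums. Lemma 6 and Proposition 3 give $N(A)\sim N(B)$. Lemma 2 concludes. □

**Corollary 1.** *Figure 1 characterizes the isomorphisms between LL2 formulas without additive units, and also between LL2 formulas without exponentials. Isomorphism is decidable in both cases.*

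*Proof.* These formulas are tame by Example 1. The map $N$ is computable and $\sim$ is decidable. □

We next recover the main theorem of [14].

**Corollary 2 (de Lataillade).** *Two types of $\lambda\mu2$ are isomorphic if and only if they are equal in the equational system of [14, Figure 2].*

*Proof.* We use two syntactic facts from [14]. Its equations are realized by isomorphisms. They also reduce each type to a *canonical form*, which is a product of factors $\forall\vec X.(C\to X_{i_1}⅋\cdots⅋X_{i_m})$ with $C$ canonical.

For a data type $D$, put $\neg D=(!D)^\perp$, $\lambda k.c=\mu\{!k.c\}$ and $t\cdot V=\langle!V|t\rangle$. Then $(\lambda k.c)\cdot V\equiv c[V/k]$ and $\lambda k.\,t\cdot k\equiv t$. Thus data types and $\neg$ satisfy the $\beta\eta$ laws of the continuation calculus with products, sums and existential types.

We apply the call-by-name continuation translation into that calculus, which preserves the equations of $\lambda\mu2$ (see [19] for the propositional part and [10, Section 3] for the quantifiers). On types it is
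$$
\begin{array}{lll}
KX=Z_X, & K\bot=[(;)]_d, & K\top=[\,]_d,\\
K(A\times B)=[(;KA),(;KB)]_d, & K(A⅋B)=[(;KA,KB)]_d, & \\
K(A\to B)=[(;\neg KA,KB)]_d, & K(\forall X.A)=[\exists Z_X.(;KA)]_d. &
\end{array}
$$
A term of type $A$ becomes a term of type $\neg KA$. Its variables $x:B$ and names $\alpha:C$ become shared variables of types $\neg KB$ and $KC$. An isomorphism between $A$ and $B$ therefore gives $!\neg KA\cong{!\neg KB}$.

We may assume that $A,B$ are canonical. To a factor $F=\forall\vec X.(C\to X_{i_1}⅋\cdots⅋X_{i_m})$, where $C$ has factors $C_1,\dots,C_n$, associate the clause
$$M_F=\exists\vec Z_X.\big(\,;Z_{X_{i_1}},\dots,Z_{X_{i_m}},[M_{C_1}]^\perp,\dots,[M_{C_n}]^\perp\big).$$
If $A$ has factors $A_1,\dots,A_k$, then $N(!\neg KA)\sim[(;[M_{A_1}]^\perp,\dots,[M_{A_k}]^\perp)]$. This sum contains no empty sum, so the formula is tame.

By Theorem 1 and Lemma 2, the normal forms for $A$ and $B$ are related by $\sim$. They contain no linear type variables. Hence $A$ and $B$ differ only by renaming bound variables and permuting factors, quantifiers and disjuncts. These changes are all derivable in the system of [14]. □

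### 4.3. Beyond tameness

Here isomorphism refers to the sequent calculus of propositional linear logic or of LL2. We construct isomorphisms using only laws valid in every categorical model of linear logic.

The next argument adapts the familiar proof that an initial object of a cartesian closed category is strict. That equality of proofs involving $\top$ can depend on provability has, to our knowledge, already been observed by Di Guardia.

**Lemma 9.** *The formula ${!H}\otimes\top$ is isomorphic to $0$ if and only if $!H\vdash0$ is provable.*

*Proof.* An isomorphism gives $!H\vdash{!H}\otimes\top\vdash0$.

Conversely, let $\pi:{!H}\to0$. Weakening is the counit of contraction, so the identity of ${!H}\otimes\top$ factors as
$${!H}\otimes\top\longrightarrow{!H}\otimes({!H}\otimes\top)\xrightarrow{\ \mathrm{id}\otimes j\ }{!H}\otimes\top,$$
where the first map is contraction and $j:{!H}\otimes\top\to\top$ is given by weakening. Since $\top$ is terminal, $j$ equals the composite of $\pi\otimes\mathrm{id}$ with the map $0\otimes\top\to\top$.

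The identity thus factors through ${!H}\otimes0\otimes\top\cong0$. A retract of an initial object is initial. □

**Theorem 2.** *We have ${!0}\otimes\top\cong0$, although ${!0}\otimes\top\not\simeq_\varepsilon0$. Moreover, isomorphism with $0$ is $\Sigma^0_1$-complete, both in propositional linear logic and in LL2. In particular, isomorphism is undecidable.*

*Proof.* The isomorphism is an instance of Lemma 9. The sum $N({!0}\otimes\top)$ has one clause and $N(0)$ has none, so Lemma 2 separates the two formulas.

Isomorphism is recursively enumerable. For hardness, we use the theorem of Lincoln, Mitchell, Scedrov and Shankar [17]: provability of $!H\vdash G$, for propositional multiplicative-additive $H$ and $G$, is $\Sigma^0_1$-complete. (Several reusable hypotheses can be joined by $\&$.) Put
$$C={!\big(H\,\&\,({!G}\multimap0)\big)}\otimes\top.$$
By Lemma 9, $C\cong0$ exactly when the following sequent is provable:
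$$!H,\ !({!G}\multimap0)\vdash0.\tag{3}$$
If $!H\vdash G$ is provable, promotion gives $!H\vdash{!G}$, and (3) follows.

Suppose that $!H\vdash G$ is not provable. Take the syntactic phase space of [9] relative to $!H$. Its monoid consists of the finite multisets of formulas, and its pole is $\{\Gamma:\ \vdash{?H^\perp},\Gamma\}$. The usual induction shows that each multiplicative-additive formula $A$ denotes $\{\Gamma:\ \vdash{?H^\perp},\Gamma,A\}$. So $H$ is valid and $G$ is not.

Interpret $!F$ by $(F\cap I)^{\perp\perp}$, where $I$ is the trivial submonoid. This interpretation is sound [12], also with quantifiers ranging over all facts. It makes $!F$ denote $1$ if $F$ is valid, and $0$ otherwise.

Hence $!H$ denotes $1$ and $!G$ denotes $0$. The formula ${!G}\multimap0$ is then valid, so $!({!G}\multimap0)$ denotes $1$. If (3) were provable, $0$ would be valid. So would every formula, including $G$, a contradiction. Thus $C\cong0$ if and only if $!H\vdash G$ is provable. □

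**Corollary 3.** *Consider the formulas built from literals, $\otimes$, $⅋$, and any selection of the pairs $1/\bot$, $\oplus/\&$, $0/\top$, $!/?$ and $\exists/\forall$. Figure 1 characterizes the isomorphisms between these formulas if and only if the selection does not contain both $0/\top$ and $!/?$.*

*Proof.* Combine Corollary 1 with the counterexample of Theorem 2. □

**Example 2.** Inconsistent hypotheses are not the only source of extra isomorphisms. Over a shared hypothesis $\top\multimap1$, the terminal object $\top$ is a retract of $1$. Then $\top\otimes\top$ is a retract of $1\otimes\top\cong\top$, so it is terminal too. Hence
$$!(\top\multimap1)\otimes\top\otimes\top\ \cong\ {!(\top\multimap1)}\otimes\top.$$
By Lemma 2, this does not follow from Figure 1 either.

## 5. Conclusion and further directions

The characterization of isomorphisms for $\lambda\mu2$ extends to second-order linear logic, provided that no $\top$ lies in the scope of a reusable hypothesis. Without this proviso, $\top$ can absorb the consequences of such a hypothesis, and isomorphism becomes as hard as provability.

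We have not classified the isomorphisms between non-tame formulas. Theorem 2 rules out any decidable criterion, but it leaves open whether some finite set of equations, with an undecidable word problem, generates them. It is also natural to ask whether Figure 1 remains complete when neither additive units nor quantifiers occur under an exponential. Lemma 4 fails in that setting, so the tests would have to ignore computations whose results are later absorbed.

## References

1. J.-M. Andreoli. Logic programming with focusing proofs in linear logic. *J. Logic Comput.* 2, 1992.
2. V. Balat and R. Di Cosmo. A linear logical view of linear type isomorphisms. *CSL*, LNCS 1683, 1999.
3. A. Barber and G. Plotkin. Dual intuitionistic linear logic. Manuscript, University of Edinburgh, 1997.
4. N. Benton. A mixed linear and non-linear logic: proofs, terms and models. *CSL*, 1994.
5. P. Clairambault. Isomorphisms of types in the presence of higher-order references. *Log. Methods Comput. Sci.* 8(3), 2012.
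6. P.-L. Curien and H. Herbelin. The duality of computation. *ICFP*, 2000.
7. R. Di Cosmo. *Isomorphisms of Types*. Birkhäuser, 1995.
8. R. Di Guardia and O. Laurent. Type isomorphisms for multiplicative-additive linear logic. *Log. Methods Comput. Sci.* 21(4), 2025.
9. J.-Y. Girard. Linear logic. *Theoret. Comput. Sci.* 50, 1987.
10. M. Hasegawa. Relational parametricity and control. *Log. Methods Comput. Sci.* 2(3), 2006.
11. D. Howe. Proving congruence of bisimulation in functional programming languages. *Inform. and Comput.* 124, 1996.
12. Y. Lafont. The finite model property for various fragments of linear logic. *J. Symbolic Logic* 62, 1997.
13. S. Lassen and P. B. Levy. Typed normal form bisimulation for parametric polymorphism. *LICS*, 2008.
14. J. de Lataillade. Second-order type isomorphisms through game semantics. arXiv:0705.4226, 2007.
15. J. de Lataillade. Curry-style type isomorphisms and game semantics. arXiv:0705.4228, 2007.
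16. O. Laurent. Classical isomorphisms of types. *Math. Structures Comput. Sci.* 15, 2005.
17. P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar. Decision problems for propositional linear logic. *Ann. Pure Appl. Logic* 56, 1992.
18. G. Munch-Maccagnoni. Focalisation and classical realisability. *CSL*, 2009.
19. P. Selinger. Control categories and duality. *Math. Structures Comput. Sci.* 11, 2001.
20. A. Spiwack. A dissection of L. Manuscript, 2014.

## Appendix. Termination of the machine

We prove Lemma 3 by reducibility with orthogonality, as in [9, 18]. Forget the linearity conditions and allow $\mu$ at every type. The machine is still defined on this larger calculus, and it suffices to prove termination there.

Let $A$ be a type whose free variables are constants. A *candidate* for $A$ is any set $V$ of values whose type is the positive one of $A,A^\perp$. Put
$$V^-=\{s:\langle w|s\rangle\text{ terminates for all }w\in V\},\qquad V^+=\{t:\langle t|s\rangle\text{ terminates for all }s\in V^-\}.$$
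Then $V\subseteq V^+$. Negative variables and constants of the right type belong to $V^-$, and positive non-constant variables belong to $V^+$, because the commands concerned are irreducible.

An environment $\rho$ gives each type variable a type and a candidate for it. To a type constant it gives that constant itself and the set of term constants of that type. We define candidates $V(A,\rho)$ by induction on $A$. We put $|A|_\rho=V(A,\rho)^+$ if $A\rho$ is positive, and $|A|_\rho=V(A,\rho)^-$ otherwise.

- $V(\xi,\rho)$ is given by $\rho$, and $V(A^\perp,\rho)=V(A,\rho)$.
- Let $P$ be $[\vec M]$ or $[\vec M]_d$. A constructor term of type $P\rho$ belongs to $V(P,\rho)$ if there are candidates for its witnesses such that each argument belongs to $|B|_{\rho'}$. Here $B$ is the type declared for that argument in its clause, and $\rho'$ extends $\rho$ by the witnesses and these candidates.

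Induction on $A$ shows that $V(A[C/\xi],\rho)=V(A,\rho')$, where $\rho'$ extends $\rho$ by giving $\xi$ the type $C\rho$ and the candidate $V(C,\rho)$.

Apply $\rho$ to a typed term or command, and replace each non-constant variable $x:B$ by an element of $|B|_\rho$. We claim that a term of type $A$ then belongs to $|A|_\rho$, and that a command terminates. The proof is by induction on typing.

- Variables and constants are immediate, and commands follow from the definition of $V^+$.
- A constructor term belongs to $V(P,\rho)$ by the substitution property.
- A positive abstraction $\mu x.c$, placed against $s\in V^-$, reduces to $c[s/x]$. A negative one, placed against $w\in V\subseteq V^+$, reduces to $c[w/x]$. Both reducts terminate by the induction hypothesis.
- A case placed against $w\in V(P,\rho)$ reduces to an instance of one branch. This terminates by the induction hypothesis, in the environment extended by the witnesses of $w$ and their candidates.

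Replacing every variable by itself proves Lemma 3. □
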